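\documentclass[aps,prl,twocolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\E}{\mathbb{E}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\osc}{\operatorname{osc}}

\begin{document}
\title{The spectrum of the fluctuating-threshold model for $1/f^\alpha$ noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the low-frequency power spectrum of the integrate-and-fire model of Davidsen and Schuster, in which a voltage rising as $t^\beta$ is reset whenever it meets a diffusing threshold. We prove that the spectrum of the pulse train is a sum of Lorentzians up to a small error, which we bound uniformly in the distance between the boundaries. This yields $\alpha=\max(1/2,\,3/2-1/\beta)$ together with the amplitudes. The linear ramp, for which simulations suggested $\alpha\approx1$, has the spectrum $f^{-1/2}\ln^2f$. Exact $1/f$ noise occurs only for $\beta=2$, where $S(f)\simeq\nu^2/(16f)$ depends on nothing but the mean pulse rate $\nu$. We also derive the power law of the pulse intervals and show that its exponent stops changing below $\beta=1/2$.
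\end{abstract}
\maketitle

Many signals with a power spectrum $S\propto1/f^\alpha$, from neuronal spike trains to earthquake records, consist of discrete events released at a threshold. Davidsen and Schuster \cite{ds} proposed a minimal mechanism for them: an integrate-and-fire unit whose threshold diffuses and is not reset by the pulses. With a linear voltage ramp, their simulations gave exponents between 0.6 and 1.1, depending on the parameters. They reported similar behavior for quadratic and square-root ramps. Successive intervals are correlated, so renewal theory does not apply, and an exponent could be derived only in the limit of a very noisy threshold. Later theories treat related processes, in which either the intervals obey a postulated Langevin equation \cite{km,kga} or the pulses are replaced by a continuous signal \cite{ka,kar,yrd}. To our knowledge, the spectrum of the threshold model itself has remained open.

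In this Letter, we obtain it for every power-law ramp and every noise strength. The threshold $C(t)$ is a Brownian motion reflected at $a>0$ and at $b=a+L$,
\begin{equation}
dC=\sqrt D\,dW+\tfrac D2\,(d\ell_a-d\ell_b).
\end{equation}
Here $\ell_a$ and $\ell_b$ are the local times at the boundaries, i.e., the time spent there per unit length. The voltage is $V(u)=u^\beta$, where the age $u$ is the time since the last pulse. We put
\begin{equation}
\gamma=1/\beta,\qquad T(c)=c^\gamma,\qquad r(c)=1/T(c).
\end{equation}
When $u=T(C)$, the pulse count $N$ increases by one and $u$ jumps to zero. Thus $r(c)$ is the rate at which the unit would fire if the threshold were frozen at $c$. The pair $X=(u,C)$ is a Markov process, and $\E_x$ is the expectation starting from $x=(u,c)$. Angular brackets denote stationary means, taken per unit time for differentials. The threshold is uniformly distributed, $\langle d\ell_a\rangle=\langle d\ell_b\rangle=1/L$, and $\nu=\langle dN\rangle$ is the mean pulse rate. The letters $K$ and $\delta$ stand for positive constants that depend only on $a$, $D$, $\beta$ and may change from line to line.

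Let $S(\omega)$, $\omega=2\pi f$, be the two-sided spectral density of $dN/dt$, as in Ref.~\cite{ds}. Let $S_\epsilon$ be the same spectrum observed with resolution $\epsilon$, that is, convolved with a normalized Lorentzian of half-width $\epsilon$. With $s=\epsilon+i\omega$ and $k_n=n\pi/L$, define
\begin{gather}
S^0_\epsilon(\omega)=\frac4{L^2}\sum_{n\ge1}m_n^2\,\re\frac1{s+Dk_n^2/2},\label{S0}\\
m_n=\kappa+\int_a^b r(c)\cos k_n(c-a)\,dc,
\end{gather}
and write $S^0$ for the case $\epsilon=0$. The number $\kappa$ is fixed by the mean rate and stays bounded as $L$ grows:
\begin{equation}
\kappa=L\nu-\int_a^b r\,dc,\qquad
-\frac{D\gamma}{2a}\le\kappa\le\frac{D\gamma(\gamma+1)}{2a}.\label{kappa}
\end{equation}
Our main result is the following. \emph{There is $s_0>0$, depending only on $a$, $D$, $\beta$, such that for all $b\ge5^\beta a+3$ and $0<\omega\le s_0/2$,}
\begin{equation}
\bigl|\sqrt S-\sqrt{S^0}\bigr|\le\frac K{\sqrt L}
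\quad\text{if }\beta\le\tfrac12\text{ or }\omega\le\frac\pi{T(b)},\label{main1}
\end{equation}
\emph{and, without this restriction,}
\begin{equation}
\bigl|\sqrt{S_\epsilon}-\sqrt{S^0_\epsilon}\bigr|\le K\sqrt{\nu\omega/\epsilon}
\quad\text{for }0<\epsilon\le\omega.\label{main2}
\end{equation}

The scaling range is the limit $\omega\to0$, $\omega L^2\to\infty$. We write $\simeq$ when the ratio of two quantities tends to one in this limit. For $\beta>1$ we find
\begin{equation}
S\simeq\frac{\Gamma(1-\gamma)^2\sin^2(\pi\gamma/2)}{\sin(\pi\alpha/2)}\,
\frac{(D/2)^{\alpha-1}}{L\,\omega^{\alpha}},\quad
\alpha=\frac32-\frac1\beta.\label{convex}
\end{equation}
For $\beta=1$,
\begin{equation}
S\simeq\frac{\ln^2(\omega_0/\omega)+\pi^2/2}{2L\sqrt{D\omega}},\quad
\omega_0=\frac D{2a^2}\,e^{2\kappa-2\gamma_E-\pi/2},\label{linear}
\end{equation}
where $\gamma_E$ is Euler's constant. For $\beta<1$,
\begin{equation}
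S\simeq\frac{2\nu^2L}{\sqrt{D\omega}}.\label{concave}
\end{equation}
These laws hold frequency by frequency wherever Eq.~(\ref{main1}) applies. For every $\beta$, this covers a number of decades that diverges with $L$. For $1/2<\beta<2$, Eq.~(\ref{main2}) extends the laws to the whole range in which $S^0$ is far above the shot-noise level $\nu$. There they hold for $S_\epsilon$ at any resolution with $\nu/S^0\ll\epsilon/\omega\ll1$. For $\beta\ge2$ that range already lies below $\pi/T(b)$.

Equation~(\ref{linear}) shows that the linear model has $\alpha=1/2$ for all parameters. The logarithm hides this well. With $\xi=\ln(\omega_0/\omega)$, the local exponent of Eq.~(\ref{linear}) is
\begin{equation}
\alpha_{\rm eff}=\frac12+\frac{2\xi}{\xi^2+\pi^2/2}.
\end{equation}
One, two and three decades below $\omega_0$ it equals 0.95, 0.85 and 0.76, and after six decades it is still 0.64. This offers an explanation of the parameter-dependent slopes in Ref.~\cite{ds}. For their curve (b), $a=0.2$ and $D=0.04$, so Eq.~(\ref{kappa}) gives $0.02<\omega_0<0.05$. Their slope 1.02 refers to a range reaching up to $\omega\approx0.35$, which includes the crossover.

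True $1/f$ noise requires the quadratic ramp. For $\beta=2$, Eq.~(\ref{kappa}) gives $\nu^2\simeq4/L$, and Eq.~(\ref{convex}) becomes
\begin{equation}
S\simeq\frac{\nu^2}{16f},\qquad \frac D{L^2}\ll f\le\frac1{2\sqrt b}\simeq\frac\nu4.
\end{equation}
The constant $1/16$ does not depend on the noise strength or the boundaries. Nor does it depend on a prefactor of the ramp, which only sets the unit of voltage.

To prove these statements, we first show that the age is forgotten near the lower boundary at a rate independent of $L$. Let $T_a=T(a)$. Starting from $(0,c)$ with $c\le V(5T_a)$, the next interval has a density of at least $\delta$ on $[2T_a,5T_a]$. Indeed, no pulse occurs before age $T_a$. At that age the gap $Z=C-V$ lies in $[1,2]$ with probability at least $\delta$, because the reflected heat kernel exceeds the free one. Afterwards, as long as $0<Z<3$ and $u\le5T_a$, neither boundary is touched, and $Z$ is a Brownian motion with drift $-V'$. Its Girsanov weight $\exp[-\int V'dZ/D-\int V'^2du/2D]$ is bounded below on such paths, as an integration by parts shows. Without drift, the time of exit from $(0,3)$ through 0 has a continuous positive density. This proves the claim.

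Now start from $(u,a)$ with any admissible age. With probability at least $\delta$, the threshold stays below $V(2T_a)$ for a time $2T_a$, which forces a pulse by then. Apply the claim twice. The time $t_1$ of the next pulse and the interval $\tau$ that follows it have a joint density of at least $\delta$ on $[4T_a,5T_a]\times[2T_a,5T_a]$. At time $t_1+\tau$ the state is $(0,V(\tau))$. Hence, at the time $t_*=10T_a$, the laws of $X$ for all starting ages have a common part of mass $\delta$.

The same argument applies when the threshold starts close to $a$. For fixed $L$ it therefore gives Doeblin's condition on the whole state space. The stationary state is then unique and is approached exponentially fast \cite{mt}, so $S$ is bounded and continuous, and $S_\epsilon\to S$ as $\epsilon\to0$. The forced pulse also shows that
\begin{equation}
\nu\ge\delta/L.\label{nulow}
\end{equation}

In the second step, we show that a signal of zero mean which is concentrated near the lower boundary has no excess power at low frequencies. For a complex signal $dB$ with stationary increments, define the seminorm
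\begin{equation}
\|dB\|^2=2\epsilon\,{\rm Var}\int_0^\infty e^{-st}\,dB(t).
\end{equation}
Then $\|dN\|^2=S_\epsilon$. The cosine expansion of the reflected heat kernel gives
\begin{equation}
\|r\,dt+\kappa\,d\ell_a\|^2=S^0_\epsilon,\qquad
\|d\ell_a\|^2\le\frac K{L\sqrt{|s|}},\label{norms}
\end{equation}
where the inequality follows from Eq.~(\ref{S0}) with $m_n=1$. Let $\sigma$ be the first time after $t_*$ at which $C=a$. Let $B$ be an additive functional of $X$ with total variation $|B|$ and jumps of modulus at most one. \emph{If $\langle dB\rangle=0$ and}
\begin{equation}
\E_x|B|(\sigma)^2\le Kc,\qquad \langle\sqrt C\,d|B|\rangle\le K/L,\label{hyp}
\end{equation}
\emph{then}
\begin{equation}
\|dB\|^2\le K/L\qquad\text{for }|s|\le s_0.\label{white}
\end{equation}

The proof rests on two estimates for $\sigma$. Take $|s|\le\min(1,1/t_*)$ and put $\eta=\min(\sqrt{|s|},|s|L)$. The hitting time $H$ of $a$ has the transform $w(c)=\E_xe^{-sH}=\cosh q(b-c)/\cosh qL$, with $q=\sqrt{2s/D}$. For real $s$, convexity gives $1-w(c)\le(c-a)\,q\tanh qL$. We apply this with $|s|$ in place of $s$ and use $\min(1,z)\le2(1-e^{-z})$ and $\E_xC(t_*)\le Kc$. The result is
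\begin{equation}
\E_x\min(1,|s|\sigma)\le Kc\,\eta.\label{sig1}
\end{equation}
For a start at $c=a$, It\^o's formula for $e^{-st}w(C)$ gives
\begin{equation}
\theta\equiv1-\E e^{-s\sigma}
=\tfrac D2\,q\tanh(qL)\;\E\!\int_0^{t_*}\!e^{-st}d\ell_a ,
\end{equation}
whatever the starting age. The last expectation has a real part of at least $\delta$. Moreover, $|\tanh z|\ge\delta\min(1,|z|)$ for $|\arg z|\le\pi/4$. Hence
\begin{equation}
|\theta|\ge\delta\eta.\label{sig2}
\end{equation}

Let $h(x)=\E_x\int_0^\infty e^{-st}dB$, which is bounded for fixed $\epsilon>0$ and $L$. On the line $c=a$ it obeys $h=v+Q_sh$, where
\[
v(u)=\E_{(u,a)}\!\int_0^\sigma\! e^{-st}dB,\quad
Q_sg(u)=\E_{(u,a)}e^{-s\sigma}g(u_\sigma).
\]
By the first step, $Q_0$ has an invariant law $\rho$ and contracts $\osc g=\sup|g(u)-g(u')|$ by a factor $1-\delta$. By Eq.~(\ref{sig1}), $Q_s-Q_0$ has norm at most $K\eta$ on bounded functions. Write $h=h_0+\tilde h$ with the constant $h_0=\rho(h)$, so that $\sup|\tilde h|\le\osc\tilde h$. Since $Q_s1=1-\theta$,
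\begin{equation}
\tilde h+\theta h_0=v+Q_0\tilde h+(Q_s-Q_0)\tilde h.\label{poisson}
\end{equation}
Taking oscillations gives $\osc\tilde h\le K+(1-\delta+K\eta)\osc\tilde h$. Thus $|\tilde h|\le K$ once $s_0$ is small enough.

By the ergodic theorem for successive cycles, $\langle dB\rangle=0$ implies $\E_\rho B(\sigma)=0$. Therefore $\rho(v)=\E_\rho\int_0^\sigma(e^{-st}-1)\,dB$. The Cauchy--Schwarz inequality with Eqs.~(\ref{hyp}) and (\ref{sig1}) bounds this by $K\sqrt\eta$. Averaging Eq.~(\ref{poisson}) over $\rho$ and using Eq.~(\ref{sig2}), we obtain $|h_0|\le K/\sqrt\eta$. For an arbitrary state,
\begin{align}
h(x)-h_0={}&\E_x\!\int_0^\sigma\! e^{-st}dB+\E_xe^{-s\sigma}\tilde h(u_\sigma)\nonumber\\
&-h_0\,\E_x(1-e^{-s\sigma}).
\end{align}
Its modulus is at most $K\sqrt c+K+K\min(1,c\eta)/\sqrt\eta\le K\sqrt c$. Finally, the Markov property gives $\|dB\|^2=2\re\langle h(X)\,dB^*\rangle$ plus the mean rate of squared jumps, which is at most $\langle d|B|\rangle\le K/L$. The large constant $h_0$ drops out because $\langle dB\rangle=0$. The second condition in Eq.~(\ref{hyp}) now yields Eq.~(\ref{white}).

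We shall use that Eq.~(\ref{hyp}) holds for
\begin{equation}
dY=C^{-2}dt+d\ell_a+d\ell_b/b.
\end{equation}
Let $\mu$ be the measure $c^{-2}dc$ plus point masses $1$ at $a$ and $1/b$ at $b$. Then $L\langle\sqrt C\,dY\rangle=\int\sqrt c\,d\mu\le K$. The threshold killed at $a$ has the Green function $G(c,c')=(2/D)[\min(c,c')-a]$. From $G\le K\sqrt{cc'}$ we get $\E_cY(H)\le K\sqrt c$. Kac's moment formula \cite{fp} and $G\le Kc$ then give
\[
\E_cY(H)^2=2\int G(c,c')\,\E_{c'}Y(H)\,\mu(dc')\le Kc.
\]
Up to time $t_*$ the heat kernel is at most $K/\sqrt t$, so in the same way $\E_cY(t_*)^2\le K$. Together with $\E_cC(t_*)\le Kc$, this gives $\E_cY(\sigma)^2\le Kc$.

In the third step, we separate the pulses from the rate. For smooth $F$, the function $uF(C)r(C)$ drops by $F(C)$ at each pulse. It\^o's formula and stationarity give
\begin{align}
\langle F\,dN\rangle={}&\langle Fr\rangle+\tfrac D2\langle u\,(Fr)''\rangle\nonumber\\
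&+\tfrac D2\langle u\,(Fr)'(d\ell_a-d\ell_b)\rangle.\label{balance}
\end{align}
Setting $F=1$ and using $0\le ur\le1$ proves the bounds in Eq.~(\ref{kappa}). With Eq.~(\ref{nulow}) they imply $\langle r\rangle\le K\nu$. At nonzero frequency we use instead
\begin{equation}
\psi(u,c)=\chi(|s|T)\left[\frac{e^{su}}{e^{sT}-1}-\frac1{sT}\right],\quad T=T(c).
\end{equation}
Here $\chi$ decreases smoothly from 1 on $[0,4]$ to 0 on $[5,\infty)$. It removes the resonances at $sT=2\pi in$, $n\ne0$. One has $\partial_u\psi=s\psi+\chi r$ and $\psi(T,c)-\psi(0,c)=\chi$. It\^o's formula therefore gives the exact identity
\begin{gather}
\chi\,(dN-r\,dt)=(s\psi\,dt-d\psi)+\sqrt D\,\psi_c\,dW+dA_s,\label{ito}\\
dA_s=\tfrac D2\left[\psi_{cc}\,dt+\psi_c\,(d\ell_a-d\ell_b)\right].
\end{gather}
It also holds for $s=0$, with $\psi^0=u/T-1/2$.

As a function of $\phi=u/T\in[0,1]$ and $z=sT$, the bracket in $\psi$ is analytic for $|z|<2\pi$ and equals $\psi^0$ at $z=0$. The operator $c\,\partial_c$ acts as $\gamma(|z|\partial_{|z|}-\phi\,\partial_\phi)$. Hence, for $j=0,1,2$,
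\begin{equation}
|c^j\partial_c^j\psi|\le K,\quad
|c^j\partial_c^j(\psi-\psi^0)|\le K\min(1,|s|T).\label{psib}
\end{equation}
In particular, $d|A_s|\le K\,dY$. Put $\kappa_s=L\langle dA_s\rangle$. The mean of Eq.~(\ref{ito}) at $s=0$ shows that $\kappa_0=\kappa$. By Eq.~(\ref{norms}) and the triangle inequality, it remains to bound the seminorm of $dR=dN-r\,dt-\kappa\,d\ell_a$.

Let first $\beta\le1/2$, so that $r\le K/c^2$. The functional $R$ has zero mean, and $|R|\le N+KY$. Equation~(\ref{ito}) at $s=0$ gives $N\le1+KY+|M|$, where the martingale $M=\int\sqrt D\,\psi^0_c\,dW$ obeys $\E_xM(\sigma)^2\le K\E_xY(\sigma)$. Equation~(\ref{balance}) with $F=\sqrt c$ gives $\langle\sqrt C\,dN\rangle\le K/L$. Thus $R$ satisfies Eq.~(\ref{hyp}), and $\|dR\|^2\le K/L$.

For $\beta>1/2$ we write
\begin{align}
dR={}&(1-\chi)(dN-r\,dt)+(s\psi\,dt-d\psi)\nonumber\\
&+\sqrt D\,\psi_c\,dW+(dA_s-\kappa_s\,d\ell_a)\nonumber\\
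&+(\kappa_s-\kappa)\,d\ell_a
\end{align}
and estimate the squared seminorms of the five terms.

(i) The first term vanishes if $|s|T(b)\le4$. In any case, a pulse with $\chi\ne1$ ends an interval longer than $4/|s|$. So $\int(1-\chi)e^{-\epsilon t}(dN+r\,dt)$ never exceeds $1+|s|/2\epsilon$, and its mean is at most $K\nu/\epsilon$. Its second moment is at most the product of these two bounds. The term therefore contributes at most $K\nu|s|/\epsilon$.

(ii) The Laplace transform of the second term is $\psi(X(0))$. Since $\psi\ne0$ requires $r\ge|s|/5$, it contributes at most $K\epsilon\langle r\rangle/|s|\le K\nu\epsilon/|s|$.

(iii) The third term contributes $D\langle|\psi_c|^2\rangle\le K/L$.

(iv) The fourth term has zero mean and variation at most $K\,dY$. By Eq.~(\ref{white}) it contributes at most $K/L$.

(v) Since $T\le Kc^2$, we have $\min(1,|s|T)\le K|s|^{1/4}\sqrt c$. Integrating Eq.~(\ref{psib}) against $\mu$ gives $|\kappa_s-\kappa|\le K|s|^{1/4}$. By Eq.~(\ref{norms}) the last term contributes at most $K/L$.

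In both cases, Eq.~(\ref{main2}) follows with the help of Eq.~(\ref{nulow}). Letting $\epsilon\to0$ gives Eq.~(\ref{main1}), because for $\omega T(b)\le\pi$ the terms (i) and (ii) disappear.

The last step is to evaluate the sum (\ref{S0}). Put $k_\omega=\sqrt{2\omega/D}$, $\Delta=\pi/(k_\omega L)$ and $y_n=k_n/k_\omega=n\Delta$. Then
\begin{equation}
S^0=\frac{4k_\omega}{\pi L\omega}\sum_{n\ge1}\Delta\,m_n^2\,\frac{y_n^2}{1+y_n^4},\label{riemann}
\end{equation}
and both $k_\omega$ and $\Delta$ vanish in the scaling limit. We need
\begin{equation}
I(p)=\int_0^\infty\frac{y^{p+2}\,dy}{1+y^4}=\frac{\pi/4}{\sin[\pi(p+3)/4]}
\end{equation}
for $-3<p<1$. Since $r$ decreases, extending the integral in $m_n$ to infinity changes it by at most $2r(b)/k_n$. Thus
\begin{equation}
m_n=\kappa+k_n^{\gamma-1}\left[\int_0^\infty\!\frac{\cos z\,dz}{(z+k_na)^\gamma}+O(n^{-\gamma})\right].\label{mn}
\end{equation}

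For $\beta>1$ the integral is bounded and tends to $J=\Gamma(1-\gamma)\sin(\pi\gamma/2)$ as $k_n\to0$. So $k_\omega^{1-\gamma}m_n$ tends to $Jy^{\gamma-1}$ as $y_n\to y>0$, and it is bounded by $K(1+y_n^{\gamma-1})$. Dominated convergence gives $S^0\simeq4J^2k_\omega^{2\gamma-1}I(2\gamma-2)/(\pi L\omega)$, which is Eq.~(\ref{convex}).

For $\beta<1$ the rate $r$ is integrable and $\delta\le L\nu\le K$. The difference $m_n-L\nu=\int r\,[\cos k_n(c-a)-1]\,dc$ is bounded and tends to zero with $k_n$. With $I(0)=\pi/\sqrt8$ this gives Eq.~(\ref{concave}).

For $\beta=1$, the expansions of the sine and cosine integrals turn Eq.~(\ref{mn}) into
\[
m_n=\Lambda-\ln y_n+O\bigl(\ln(1+k_na)+1/n\bigr),
\]
with $\Lambda=\kappa-\gamma_E-\ln(k_\omega a)$. Under the weights of the sum in Eq.~(\ref{riemann}), the error term has mean square $O(k_\omega+\Delta^2)$. Replacing the sum of the main term by an integral costs at most $\Delta$ times the total variation of the integrand, which is $O(1+\Lambda^2)$. The first two derivatives of $\ln I$ at $p=0$ show that $\ln y$ has mean $\pi/4$ and variance $\pi^2/8$ under the normalized weight. The integral is therefore $I(0)[(\Lambda-\pi/4)^2+\pi^2/8]$. This is Eq.~(\ref{linear}), with a relative error $O(\omega^{1/4}+\Delta)$.

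In all three cases $LS^0\ge\delta/\sqrt\omega$ in the scaling range. Equation~(\ref{main1}) thus transfers the formulas from $S^0$ to $S$ with a further relative error $O(\omega^{1/4})$. For $\epsilon>0$ the weight in Eq.~(\ref{riemann}) becomes $\re(y^2+\epsilon/\omega+i)^{-1}\le K/(1+y^2)$. If $\beta<2$, then $y^{2\gamma-2}$ is integrable at zero, and dominated convergence gives $S^0_\epsilon\simeq S^0$ as $\epsilon/\omega\to0$. With Eq.~(\ref{main2}), this proves the statement made after Eq.~(\ref{concave}).

Equation~(\ref{balance}) also determines the distribution $P(\tau)$ of the pulse intervals, because the interval ending at a pulse is $\tau=T(C)$. Reference~\cite{ds} reported $P\propto\tau^{\beta-2}$ for $0<\beta<2$. Take a fixed smooth function $g\ge0$ supported in $[1,2]$ and set $F=g(T/\tau_0)$, with $T(a)<\tau_0<T(b)/2$. The boundary terms vanish and $u|(Fr)''|=O(c^{-2})$, so
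\begin{equation}
\int g(\tau/\tau_0)\left[L\nu P(\tau)-\beta\tau^{\beta-2}\right]d\tau=O(\tau_0^{-\beta}).
\end{equation}
Averaged over logarithmic bins, $P(\tau)$ thus equals $\beta\tau^{\beta-2}/(L\nu)$ with a relative error $O(\tau^{1-2\beta})$. This proves the law for all $\beta>1/2$.

For $\beta<1/2$ the law fails. The probability of at least one pulse in $[0,t]$ is $\nu\int\min(\tau,t)P\,d\tau$. Let $\beta\le1/2$ and $4T_a\le t\le L^2$. The threshold reaches $a$ before $t/2$ with probability at least $\delta\sqrt t/L$, and a pulse then follows within $2T_a$ with probability at least $\delta$. For an upper bound, let $F$ rise smoothly from 0 at $c_t=a+\sqrt t$ to 1 at $2c_t$. By Eq.~(\ref{balance}), pulses with $C\ge2c_t$ occur at a rate of at most $K/(L\sqrt t)$. All other pulses require a visit to $[a,2c_t]$, which has probability at most $K\sqrt t/L$. Since $\delta\le L\nu\le K$,
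\begin{equation}
\delta\sqrt t\le\int\min(\tau,t)\,P(\tau)\,d\tau\le K\sqrt t.
\end{equation}
This is the integrated form of $P\propto\tau^{-3/2}$, whereas a tail $\tau^{\beta-2}$ would give $t^\beta$.

The closest earlier result on the spectrum is due to Kaulakys, Alaburda, and Ruseckas \cite{kar}. From scaling arguments and simulations they found that a power $y^{-\gamma}$ of a Brownian motion has $\alpha=3/2-\gamma$. In particular, they noted that $y^{-1/2}$ gives $1/f$ noise and $y^{-1}$ gives $1/\sqrt f$ noise. Approximate amplitudes for such continuous signals are given in Ref.~\cite{ka}, and Yadav, Ramaswamy, and Dhar \cite{yrd} treated positive powers. The exponent in Eq.~(\ref{convex}) is thus the one expected for the signal $r(C)$. It also agrees with the perturbative theory of multiplicative point processes \cite{kga}, which is stated for $1/2<\alpha<2$ and so excludes the linear ramp. Equations~(\ref{main1}) and (\ref{main2}) establish when the actual pulse train may be replaced by a function of the threshold. They also show where the scaling prediction breaks down. At $\beta=1$ it misses the factor $\ln^2f$. For $\beta<1$ the exponent stays at $1/2$, and the boundary term $\kappa$ enters the leading amplitude. The value $1/2$ was obtained in Ref.~\cite{ds} from first-return times, but only for $a\ll\sqrt D$.

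Our tools have a history as well. Quasistatic rates are a common approximation for neurons driven by slow noise \cite{mid}, and eigenfunction sums like Eq.~(\ref{S0}) underlie the theories of Refs.~\cite{eg,rk}. The function $\psi$ is a corrector in the sense of the martingale method \cite{psv}. That an integrable functional of Brownian motion behaves like a local time goes back to Refs.~\cite{kr,dk}.

Some questions remain. For $1/2<\beta<2$ and $\omega>\pi/T(b)$, we control the spectrum only at finite resolution. The constants $K$ and $s_0$ have not been evaluated, and $\kappa$ is expressed through the mean rate rather than in closed form. Confining potentials and voltage noise, which Ref.~\cite{ds} explored numerically, are not covered.

In conclusion, the low-frequency spectrum of the fluctuating-threshold model is fixed by the frozen-threshold rate and a single boundary term. Its exponent is set by the shape of the ramp alone and takes every value in $[1/2,3/2)$. A linear ramp imitates $1/f$ noise through a squared logarithm, while a quadratic ramp produces it over arbitrarily many decades with a universal amplitude.

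\end{document}
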